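# Model Checking Inquisitive LTL: From Finite Labels to Second-Order Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozzelli, Litak, Mittelmann and Murano [1] recently introduced InqLTL, an inquisitive temporal logic for specifying properties of sets of traces. They showed that model checking is decidable for its left-positive fragment, and undecidable once strong negation is added. The case of InqLTL itself has remained open. We prove that its model checking and validity problems are equivalent to truth in second-order arithmetic. We also determine their complexity level by level: when implications are nested at most $r$ deep in antecedents, both problems are decidable for $r\le 1$ and $\Pi^1_r$-complete for $r\ge 2$. The proofs adapt the use of finite coherence and finite labels in the proof theory of inquisitive first-order logic.

## 1 Introduction

Many requirements on a reactive system, such as those concerning information flow, are properties of its set of traces and not of single traces [7]. One way to express them is to evaluate the formulas of linear temporal logic (LTL) on sets of traces, called *teams* [12]. Inquisitive logic [3] also evaluates formulas on sets, and uses this to treat questions alongside statements.

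The logic InqLTL of Bozzelli, Litak, Mittelmann and Murano [1] combines the two approaches. It has the temporal operators of LTL, an inquisitive disjunction, and an implication that quantifies over subteams. The formula ${?}p$ asks whether $p$ holds now, and $\mathsf G{?}p$ asks at which times it holds. Thus
$$\mathsf G{?}p\to\mathsf G{?}q$$
says that any two traces with the same $p$-history have the same $q$-history.

Two results on model checking are proved in [1]. The problem is decidable for the *left-positive* fragment, in which antecedents contain no implications other than negated atoms. For the extension of InqLTL by strong (Boolean) negation, it is at least as hard as second-order arithmetic. Strong negation is known to be very powerful in this setting [14]. It is not definable in InqLTL, whose formulas are all preserved under passing to subteams. These results therefore leave open whether model checking for InqLTL is decidable.

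Our approach comes from proof theory. A formula is *$n$-coherent* if every team that refutes it has a refuting subteam with at most $n$ elements. The notion is due to Jarmo Kontinen [10], and Ciardelli and Grilletti [5] showed how to compute such an $n$ for a large fragment of inquisitive first-order logic. Litak and Sano [13] gave sequent calculi whose labels are finite sets of indices, each index naming a world. Ciardelli and Conti [4] extended these calculi to a modal logic. Their key observation is that a possibly infinite set of successors can be replaced by a label of $n$ fresh indices, where $n$ is computed from the formula.

In this paper, we use this idea to settle the problem. Let the *rank* of a formula be the depth to which implications are nested in antecedents, negations not being counted. We prove the following, for both model checking and validity.

- For the full logic, the problem is equivalent to truth in second-order arithmetic, even with one atomic proposition.
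- For rank at most $r$, where $r\ge2$, it is $\Pi^1_r$-complete. For model checking, one fixed formula suffices.
- It is decidable for a fragment that contains the left-positive formulas, all formulas of rank at most $1$, and formulas of arbitrarily high rank.
- For formulas without the until operator, it is $\Pi^0_1$-complete.

Coherence and labels are used in two directions. For the upper bounds, we replace teams by small refuting subteams. For the lower bounds, we show that InqLTL can introduce labels by itself: a formula of rank $1$ can pick $k$ traces and compare them. Every universal sentence about functions on $\mathbb N$ is then expressed by a finitely coherent formula. Placed in an antecedent, such a formula installs a table of computable functions in a subteam. Each implication then acts as a set quantifier over this table.

Simulating second-order quantifiers by implication is not new in first-order team logics; see Yang [20], Kontinen and Ciardelli [6, 11], and Engström and Kontinen [9]. From this work we take the pattern of an implication whose antecedent says that a subteam is functional and whose consequent says that it has a gap. Those arguments have individual variables and quantifiers at their disposal. InqLTL has neither, and its clock only moves forward. Moreover, the exact bound $\Pi^1_r$ requires the last quantifier to be simulated by an antecedent of rank $0$.

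Section 2 recalls InqLTL and extends coherence estimates to it. Section 3 contains the complexity results, and Section 4 lists some remaining questions.

## 2 Background

We follow [1], except that we keep track of the current time instead of passing to suffixes.[^1]

[^1]: The two presentations agree, since every set of $i$-suffixes of traces in $T$ is the set of $i$-suffixes of some subteam of $T$.

**Syntax.** Formulas over a finite set $AP$ of atomic propositions are given by
$$\varphi::=\bot\mid p\mid\varphi\wedge\varphi\mid\varphi\sqcup\varphi\mid\varphi\to\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf R\,\varphi,$$
where $\sqcup$ is inquisitive disjunction. We put $\neg\varphi=\varphi\to\bot$, ${?}\varphi=\varphi\sqcup\neg\varphi$, $\mathsf F\varphi=(\neg\bot)\,\mathsf U\,\varphi$ and $\mathsf G\varphi=\bot\,\mathsf R\,\varphi$.

The *rank* of $\bot$, of an atom and of any negation is $0$. For $\psi\neq\bot$ we put
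$$\mathrm{rk}(\varphi\to\psi)=\max\{\mathrm{rk}(\varphi)+1,\ \mathrm{rk}(\psi)\}.$$
For the other operators, the rank is the maximum of the ranks of the arguments. Left-positive formulas have rank at most $1$.

**Semantics.** A *trace* is a function $t:\mathbb N\to 2^{AP}$, and a *team* is a set of traces. Support of a formula by a team $T$ at a time $i$ is defined as follows.

- $T,i\models\bot$ iff $T=\emptyset$.
- $T,i\models p$ iff $p\in t(i)$ for all $t\in T$.
- $T,i\models\varphi\wedge\psi$ iff $T,i\models\varphi$ and $T,i\models\psi$.
- $T,i\models\varphi\sqcup\psi$ iff $T,i\models\varphi$ or $T,i\models\psi$.
- $T,i\models\varphi\to\psi$ iff for all $S\subseteq T$, $S,i\models\varphi$ implies $S,i\models\psi$.
- $T,i\models\mathsf X\varphi$ iff $T,i+1\models\varphi$.
- $T,i\models\varphi\,\mathsf U\,\psi$ iff for some $i'\ge i$, $T,i'\models\psi$ and $T,m\models\varphi$ for all $m\in[i,i')$.
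- $T,i\models\varphi\,\mathsf R\,\psi$ iff for all $i'\ge i$, $T,i'\models\psi$ or $T,m\models\varphi$ for some $m\in[i,i')$.

A team *refutes* a formula if it does not support it. When no time is mentioned, time $0$ is meant. We use the following facts from [1].

- Support is *persistent*, that is, preserved under passing to subteams.
- The empty team supports every formula.
- $\{t\},i\models\varphi$ iff $t$ satisfies $\varphi$ at $i$ in ordinary LTL, with $\sqcup$ and $\to$ read classically.
- $T,i\models\neg\varphi$ iff no trace of $T$ satisfies $\varphi$ at $i$. Hence $T,i\models\neg\neg\varphi$ iff every trace of $T$ does.

By persistency, if $\alpha$ is a negation, then
$$T,i\models\alpha\to\varphi\quad\text{iff}\quad\{t\in T\mid t\text{ satisfies }\alpha\text{ at }i\},\,i\models\varphi.\tag{1}$$

A Kripke structure $K$ has a finite set of states labelled by subsets of $AP$, a set of initial states, and a left-total transition relation. Let $L(K)$ be the set of traces of its infinite paths from initial states. *Model checking* asks, given $K$ and $\varphi$, whether $L(K)\models\varphi$. *Validity* asks whether every team supports $\varphi$. By persistency, validity is model checking against a structure that generates all traces.

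**Coherence.** We extend the estimates of [4, 5] to the temporal operators. The *estimate* $n_\varphi\in\mathbb N\cup\{\omega\}$ is given by
$$n_\bot=n_p=1,\qquad n_{\varphi\wedge\psi}=\max\{n_\varphi,n_\psi\},\qquad n_{\varphi\sqcup\psi}=n_\varphi+n_\psi,$$
$$n_{\varphi\to\psi}=n_\psi,\qquad n_{\mathsf X\varphi}=n_{\mathsf G\varphi}=n_\varphi.$$
All other formulas beginning with $\mathsf U$ or $\mathsf R$ have estimate $\omega$, and a sum with an infinite summand is $\omega$. The countable case of the next proposition is close to the countable model property proved in [1].

**Proposition 2.1.** *If $T$ refutes $\varphi$ at $i$, then so does some countable $S\subseteq T$. If $\mathsf U$ does not occur in $\varphi$, then $S$ can be chosen finite. If $n_\varphi$ is finite, then $S$ can be chosen with at most $n_\varphi$ elements.*

*Proof.* Call such an $S$ a witness. We argue by induction on $\varphi$, using that refutation is preserved under enlarging a team.

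For $\bot$ and atoms, one trace is a witness. For $\wedge$, $\mathsf X$ and $\mathsf G$, take a witness for one failure of an argument. For $\sqcup$, take the union of witnesses for the two disjuncts.

If $T$ refutes $\psi\to\chi$, some $T'\subseteq T$ supports $\psi$ and refutes $\chi$. A witness $S\subseteq T'$ for $\chi$ still supports $\psi$, so it refutes the implication.

A failure of $\psi\,\mathsf R\,\chi$ consists of a failure of $\chi$ at some $i'\ge i$ and failures of $\psi$ at all $m\in[i,i')$. Take the union of these finitely many witnesses.

For $\psi\,\mathsf U\,\chi$, take the union of one witness for each failure of $\psi$ or $\chi$ in $T$ at a time $\ge i$. This countable team agrees with $T$ on $\psi$ and $\chi$ at all such times. ∎

**Arithmetic.** We use standard facts about the analytical hierarchy [17, Chapter 16]. For $r\ge1$, the $\Pi^1_r$ formulas are effectively closed, up to equivalence, under $\wedge$, $\vee$, number quantifiers and universal set quantifiers. They include the $\Sigma^1_{r-1}$ formulas. The set of true $\Pi^1_r$ sentences is $\Pi^1_r$-complete, and the hierarchy is strict.

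We identify subsets of $\mathbb N$ with their characteristic functions, and write $f|d$ for the sequence of the first $d$ values of $f$. By Kleene's normal form [18, Lemma V.1.4], every $\Sigma^1_1$ formula with a number parameter $n$ and set parameters $\bar Y$ can effectively be written as
$$\exists f\,\forall d\;Q(n,\bar Y|d,f|d),$$
where $f$ ranges over $\mathbb N^{\mathbb N}$ and $Q$ is primitive recursive. All reductions below are computable many-one reductions.

## 3 Labels and the complexity of model checking

As in [4, 13], a *label* is a non-empty finite set $s$ of indices. Here indices name traces. For each formula $\varphi$ we define an ordinary LTL formula $s{:}\varphi$ over propositions $p_j$, with $p\in AP$ and $j\in s$:
$$s{:}\bot=\bot,\qquad s{:}p=\bigwedge_{j\in s}p_j,\qquad s{:}(\varphi\to\psi)=\bigwedge_{\emptyset\ne u\subseteq s}(u{:}\varphi\to u{:}\psi).$$
The translation turns $\sqcup$ into classical disjunction and commutes with $\wedge$, $\mathsf X$, $\mathsf U$ and $\mathsf R$. Given a map $f$ from indices to traces, let $\hat f$ be the trace on which $p_j$ holds exactly when $p$ holds on $f(j)$.

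**Lemma 3.1.** *$f[s],i\models\varphi$ iff $\hat f$ satisfies $s{:}\varphi$ at $i$.*

*Proof.* By induction on $\varphi$, for all labels at once. For implication, the non-empty subteams of $f[s]$ are exactly the teams $f[u]$ with $\emptyset\ne u\subseteq s$, and the empty subteam supports the consequent. The other cases are immediate. ∎

For example, $\mathsf G{?}p\to\mathsf G{?}q$ has estimate $2$, and its translation with the label $\{1,2\}$ is equivalent to $\mathsf G(p_1\leftrightarrow p_2)\to\mathsf G(q_1\leftrightarrow q_2)$. Virtema et al. [19] similarly translate coherent team formulas into universal HyperLTL.

### 3.1 Upper bounds

We first combine finite labels with the left-positive restriction.

**Definition 3.2.** The *guarded* formulas are given by
$$\gamma::=\chi\mid\gamma\wedge\gamma\mid\gamma\sqcup\gamma\mid\mathsf X\gamma\mid\gamma\,\mathsf U\,\gamma\mid\gamma\,\mathsf R\,\gamma\mid\psi\to\gamma,$$
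where $\chi$ has finite estimate and $\psi$ has rank $0$.

Atoms, $\bot$ and negations have estimate $1$, so every formula of rank at most $1$ is guarded. So is $\varphi\to\chi$ for an arbitrary formula $\varphi$, provided that $n_\chi$ is finite.

**Proposition 3.3.** *Model checking is decidable for guarded formulas.*

*Proof.* We translate into monadic second-order logic (MSO) over $(\mathbb N,<)$, which is decidable [2]. A trace is represented by a tuple of sets. Membership in $L(K)$ and satisfaction of an LTL formula at a given time are MSO-definable.

Let $\theta(t,\bar P)$ be an MSO formula defining a team $T$ from set parameters $\bar P$. By induction on $\gamma$, for all $\theta$ at once, we construct an MSO formula in $i$ and $\bar P$ expressing $T,i\models\gamma$. Taking for $\theta$ a definition of $L(K)$ then proves the proposition. For $\wedge$, $\sqcup$, $\mathsf X$, $\mathsf U$ and $\mathsf R$, we copy the support clause. Two cases remain.

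*Formulas $\chi$ with finite estimate.* Let $s=\{1,\dots,n_\chi\}$. By persistency, Proposition 2.1 and Lemma 3.1, $T,i\models\chi$ iff for every $f:s\to T$ the trace $\hat f$ satisfies $s{:}\chi$ at $i$. This is an MSO condition.

*Implications $\psi\to\gamma$ with $\psi$ of rank $0$.* This case recasts the macro-path argument of [1]. The formula $\psi$ is built by $\wedge,\sqcup,\mathsf X,\mathsf U,\mathsf R$ from formulas $\alpha_1,\dots,\alpha_h$, each of which is $\bot$, an atom or a negation. A team supports $\alpha_j$ iff all its traces satisfy $\alpha_j$.

For sets $Z_1,\dots,Z_h\subseteq\mathbb N$, write $\bar Z,i\models\psi$ if $\psi$ is classically true at $i$ when each $\alpha_j$ is read as a proposition true exactly on $Z_j$. This relation is MSO-definable and monotone in $\bar Z$. For a team $S$, put $Z^S_j=\{m\mid S,m\models\alpha_j\}$. By induction on $\psi$, we have $S,i\models\psi$ iff $\bar Z^S,i\models\psi$. Now put
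$$T_{\bar Z}=\{t\in T\mid t\text{ satisfies }\alpha_j\text{ at }m,\text{ for all }j\le h\text{ and }m\in Z_j\}.$$
If $\bar Z,i\models\psi$, then $T_{\bar Z},i\models\psi$ by monotonicity. Conversely, every $S\subseteq T$ that supports $\psi$ at $i$ is contained in such a team, namely $T_{\bar Z^S}$. By persistency,
$$T,i\models\psi\to\gamma\quad\text{iff}\quad\text{for all }\bar Z,\ \ \bar Z,i\models\psi\text{ implies }T_{\bar Z},i\models\gamma.$$
The team $T_{\bar Z}$ is MSO-definable from $\bar P$ and $\bar Z$, so the induction hypothesis applies. ∎

**Proposition 3.4.** *Model checking reduces to truth in second-order arithmetic. It is in $\Pi^1_r$ for formulas of rank at most $r$, where $r\ge1$, and in $\Pi^0_1$ for formulas without $\mathsf U$.*

*Proof.* Represent a countable team as $\{t_j\mid j\in I\}$, where the sequence $\tau=(t_j)_{j\in\mathbb N}$ is coded by a set and $I\subseteq\mathbb N$. We define a formula $\mathrm{Sup}_\varphi(\tau,I,i)$ of second-order arithmetic expressing that this team supports $\varphi$ at $i$.

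For a negation $\neg\psi$, it says that no $t_j$ with $j\in I$ satisfies $\psi$ at $i$, which is arithmetical. For any other implication, it is
$$\forall J\subseteq I\,\big(\neg\mathrm{Sup}_\psi(\tau,J,i)\vee\mathrm{Sup}_\chi(\tau,J,i)\big),$$
where $\psi$ is the antecedent and $\chi$ the consequent. The remaining support clauses use only $\wedge$, $\vee$ and number quantifiers. By induction, $\mathrm{Sup}_\varphi$ is arithmetical if $\varphi$ has rank $0$, and effectively equivalent to a $\Pi^1_r$ formula if $\varphi$ has rank at most $r$.

By König's lemma, $t\in L(K)$ iff every finite prefix of $t$ labels a path from an initial state, so this condition is arithmetical. By Proposition 2.1, $L(K)\models\varphi$ iff $\mathrm{Sup}_\varphi(\tau,I,0)$ holds for all $\tau$ and $I$ representing a subteam of $L(K)$. This proves the first two claims.

If $\mathsf U$ does not occur in $\varphi$, then $L(K)$ refutes $\varphi$ iff some finite subteam does. For each $N$, Lemma 3.1 turns the existence of a refuting subteam with at most $N$ elements into an MSO sentence. Refutation is therefore recursively enumerable. ∎

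### 3.2 Labels inside the logic

For the lower bounds, we let propositions $c_1,\dots,c_k$ play the role of the indices of a label.

Fix numbers $k\ge2$, $q\ge1$ and $r\ge0$. Let $AP$ consist of

- the *marks* $a,e,v_1,\dots,v_q$;
- the *slots* $c_1,\dots,c_k$ and $d_{\ell,\varepsilon}$, for $1\le\ell\le r$ and $\varepsilon\in\{0,1\}$.

The mark $e$ carries the input. Let $T_n$ be the team of all traces on which $e$ holds exactly at time $n$. It equals $L(K_n)$ for a structure $K_n$ computable from $n$, whose states record the current letter and count time up to $n+1$. It is also the set of traces satisfying
$$\iota_n=\bigwedge_{m<n}\mathsf X^m\neg e\ \wedge\ \mathsf X^n(e\wedge\mathsf{XG}\neg e).$$
By (1) and persistency,
$$T_n\models\varphi\quad\text{iff}\quad\neg\neg\iota_n\to\varphi\text{ is valid}.\tag{2}$$

A trace is a *row* if it meets three conditions:

- one slot holds at all times, and the other slots never hold;
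- each mark holds at exactly one time, called its *position*;
- if the slot is some $d_{\ell,\varepsilon}$, then $v_1,\dots,v_q$ have position $0$.

Rows are defined by an LTL formula $\mathrm{Row}$ whose only temporal operators are $\mathsf X$ and $\mathsf G$. The *content* of a row is the tuple $(x_0,\dots,x_q)$ of the positions of $a,v_1,\dots,v_q$, and $x_0$ is its *address*. Within $T_n$, a row is determined by its slot and its content. In a slot $d_{\ell,\varepsilon}$, it is determined by its address.

**Definition 3.5.** Consider variables $x^j_i$, for $1\le j\le k$ and $0\le i\le q$, and one further variable $n$. A *row condition* is a Boolean combination of equations $x=h$ and $y=x+h$, where $x,y$ are among these variables and $h$ is a numeral.

We read $(x^j_0,\dots,x^j_q)$ as the content of a row in slot $c_j$. Each variable $x$ thus comes with a slot $c_j$ and a mark $u$; for $n$ we use $c_1$ and $e$. Put
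$$x^+=\neg(c_j\wedge\neg u),\qquad x^-=\neg(c_j\wedge u).$$
These say that all, respectively none, of the traces in slot $c_j$ carry the mark $u$ now.

Given a row condition $\beta$ in negation normal form, obtain $\beta^*$ by replacing disjunction by $\sqcup$ and the literals as follows.

| literal | translation |
|---|---|
| $x=h$ | $\mathsf X^h x^+$ |
| $x\ne h$ | $\mathsf X^h x^-$ |
| $y=x+h$ | $\mathsf G(x^-\sqcup\mathsf X^h y^+)$ |
| $y\ne x+h$ | $\mathsf G(x^-\sqcup\mathsf X^h y^-)$ |

Finally, put
$$\mathrm{One}=\bigwedge_{j,i}\mathsf G\big((x^j_i)^+\sqcup(x^j_i)^-\big),$$
$$\mathrm{Tab}_\beta=\neg\neg\mathrm{Row}\ \wedge\ \big(\mathrm{One}\to(\neg c_1\sqcup\dots\sqcup\neg c_k\sqcup\beta^*)\big).$$
The formula $\mathrm{Tab}_\beta$ has rank $1$ and finite estimate, and its only temporal operators are $\mathsf X$ and $\mathsf G$.

**Lemma 3.6 (Label lemma).** *A team $S\subseteq T_n$ supports $\mathrm{Tab}_\beta$ iff it consists of rows and $\beta$ holds for every choice of one row of $S$ from each of the slots $c_1,\dots,c_k$.*

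*Proof.* The first conjunct says that $S$ consists of rows, so assume this. A subteam $S'$ supports $\mathrm{One}$ iff it has at most one row in each slot $c_j$. If one of these slots is empty in $S'$, then $S'$ supports the corresponding $\neg c_j$.

Otherwise, $S'$ has exactly one row in each $c_j$, and it refutes every $\neg c_j$. These rows give a value to each variable $x$. At time $m$, the team $S'$ supports $x^+$ iff $x=m$, and $x^-$ iff $x\ne m$. So each translation in the table is supported at time $0$ iff its literal is true. Hence $S'\models\beta^*$ iff $\beta$ holds.

Every choice of one row from each $c_j$ is such a subteam, and the claim follows. ∎

For a slot $u$, we write $\mathrm{no}(u)=\neg(u\wedge a)$. A team of rows supports this formula at time $m$ iff it has no row with address $m$ in slot $u$.

### 3.3 Illustration

The label lemma already gives a short proof of undecidability.

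**Proposition 3.7.** *There is a formula $\chi\to\psi$ without $\mathsf U$, with $n_\chi$ finite and $\mathrm{rk}(\psi)=0$, such that $\{n\mid T_n\models\chi\to\psi\}$ is $\Pi^0_1$-complete.*

*Proof.* Fix a deterministic counter machine whose halting set is $\Sigma^0_1$-complete, the input being placed in the first counter [15]. Its states are numbers, and we let a halting configuration be its own successor.

Take $k=2$ and $r=0$. Choose $q$ so that $(x_1,\dots,x_{q-1})$ can list the state and the counters, and write $\bar x,\bar y$ for the contents of rows in $c_1,c_2$. Let $\beta$ be the conjunction of the following row conditions.

1. If $x_0=y_0$, then $\bar x=\bar y$.
2. If $x_0=0$, then $(x_1,\dots,x_{q-1})$ is the initial configuration on input $n$.
3. If $y_0=x_0+1$, then $(y_1,\dots,y_{q-1})$ is the successor of $(x_1,\dots,x_{q-1})$.
4. $x_q=x_0$ iff $x_1$ is the halting state.

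Put $\mu=\mathrm{no}(c_1)\sqcup\mathrm{no}(c_2)$, and let
$$\chi=\mathrm{Tab}_\beta,\qquad\psi=\mu\;\mathsf R\;\big(\mu\sqcup\neg(c_1\wedge a\wedge v_q)\big).$$

Suppose that $S\subseteq T_n$ supports $\chi$ and refutes $\psi$. Then for some $N$, both slots have rows at all addresses $m\le N$, and some row in $c_1$ has $x_q=x_0=N$. By conditions 1–3 and induction on $m\le N$, every row with address $m$ carries the $m$-th configuration of the run on $n$. By condition 4, the machine halts.

Conversely, suppose that it halts at step $N$. For each $m\le N$, put in both slots the row with address $m$ that carries the $m$-th configuration. Give it $x_q=m$ if this configuration is halting, and $x_q=m+1$ otherwise. The resulting team supports $\chi$ and refutes $\psi$.

So $T_n\models\chi\to\psi$ iff the machine does not halt on $n$. ∎

Definition 3.2 permits antecedents of rank $0$ and consequents of finite estimate. Proposition 3.7 shows that decidability is lost if the two restrictions are exchanged.

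### 3.4 Tables and a normal form

We need two facts that do not mention InqLTL. The first says that row conditions can determine any primitive recursive table.

**Lemma 3.8 (Table lemma).** *From a finite list of binary primitive recursive functions, one can compute $k\ge2$, $q$ and a row condition $\beta$ such that for each $n$ there is a function $H_n:\mathbb N\to\mathbb N^q$ with the following properties.*

1. *For each $g$ in the list, $m\mapsto g(n,m)$ is a component of $H_n$, in a place independent of $n$.*
2. *Suppose that each of $A_1,\dots,A_k\subseteq\mathbb N^{q+1}$ contains, for every $m$, a tuple beginning with $m$. Then $\beta$ holds throughout $A_1\times\dots\times A_k$ iff every $A_j$ is the graph of $H_n$.*

*Proof.* We first construct a universal sentence $\sigma$ in the language with $0$, successor, a constant $n$ and unary function symbols. For each value of $n$, it will have exactly one model over the standard natural numbers.

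Let $\pi_1,\pi_2$ be the projections of the pairing bijection $\langle x,y\rangle=\frac12(x+y)(x+y+1)+x$. They are the only functions with $\pi_1(0)=\pi_2(0)=0$ such that, for all $z$:

- if $\pi_2(z)=0$, then $\pi_1(z+1)=0$ and $\pi_2(z+1)=\pi_1(z)+1$;
- if $\pi_2(z)\ne0$, then $\pi_1(z+1)=\pi_1(z)+1$ and $\pi_2(z+1)+1=\pi_2(z)$.

We put these axioms into $\sigma$. Tuples of any fixed positive length are coded bijectively by iterated pairing, and "$z$ codes $\bar x$" is a quantifier-free formula in $\pi_1,\pi_2$.

Take primitive recursive derivations of the listed functions. For each function $h$ in them, add a unary symbol $f_h$, intended to map the code of $\bar x$ to $h(\bar x)$. Each defining equation becomes a universal axiom. For instance, $h(\bar x,y+1)=h'(\bar x,y,h(\bar x,y))$ becomes:

> if $z$ codes $(\bar x,y)$, $z'$ codes $(\bar x,y+1)$ and $z''$ codes $(\bar x,y,f_h(z))$, then $f_h(z')=f_{h'}(z'')$.

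Initial functions, compositions and base cases of recursions are treated in the same way. By induction on the derivations, these axioms determine every $f_h$. For each listed $g$, add a symbol $f'_g$ and the axiom that $f'_g(m)=f_g(z)$ whenever $z$ codes $(n,m)$. This completes $\sigma$. Enumerate its function symbols as $f_1,\dots,f_q$, and let $H_n=(f_1,\dots,f_q)$ be its unique model. Property 1 holds.

Now unnest $\sigma$: introduce a universally quantified variable for each subterm, with its defining equation as a hypothesis. We obtain an equivalent sentence $\forall z_1\dots z_k\,\theta$, with $k\ge2$, in which function symbols other than successor occur only in terms $f_i(z_j)$. Replacing $f_i(z_j)$ by $x^j_i$ and $z_j$ by $x^j_0$ turns $\theta$ into a row condition. Let $\beta$ be its conjunction with the conditions
$$x^j_0=x^{j'}_0\ \to\ \bigwedge_i x^j_i=x^{j'}_i\qquad(j\ne j').$$

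Let $A_1,\dots,A_k$ be as in property 2. Since $k\ge2$, the added conditions hold throughout the product iff all the $A_j$ are the graph of one and the same function. In that case, the rest of $\beta$ says that this function is a model of $\sigma$, that is, $H_n$. ∎

The second fact reduces the matrix of a second-order formula to one infinity requirement and a family of forbidden pairs.

**Lemma 3.9 (Normal form).** *Let $r\ge2$. From a $\Pi^1_r$ definition of a set $A\subseteq\mathbb N$, one can compute primitive recursive relations $C_{\ell,\varepsilon}(n,x,y)$, for $1\le\ell\le r$ and $\varepsilon\in\{0,1\}$, such that*
$$n\in A\quad\text{iff}\quad\neg\exists Y_1\,\neg\exists Y_2\cdots\neg\exists Y_r\ \big[(Y_1,\dots,Y_r)\text{ is good for }n\big].$$
*Here a tuple of sets is called good for $n$ if $Y_r$ is infinite and there are no $\ell$, $\varepsilon$ and $x\le y$ with $Y_\ell(x)=\varepsilon$, $Y_r(y)=1$ and $C_{\ell,\varepsilon}(n,x,y)$.*

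*Proof.* Write the alternating prefix using $\neg\exists$, and apply Kleene's normal form to the innermost existential quantifier. This gives a primitive recursive $Q$ with
$$n\in A\quad\text{iff}\quad\neg\exists Y_1\cdots\neg\exists Y_{r-1}\,\neg\exists f\,\forall d\ Q(n,Y_1|d,\dots,Y_{r-1}|d,f|d).$$

A *node* for $n$ is a tuple $(w_1,\dots,w_r)$ of finite sequences of a common length, the first $r-1$ of them binary, such that $Q(n,\cdot)$ holds of the tuple and of all its restrictions to smaller lengths. Two nodes are *comparable* if one is a restriction of the other. We identify tuples with numbers by a primitive recursive coding in which the code is at least the common length. Define the relations as follows.

- $C_{r,0}$ is empty.
- $C_{r,1}(n,x,y)$ holds iff $y$ is not a node, or $x$ and $y$ are incomparable nodes.
- For $\ell<r$, $C_{\ell,\varepsilon}(n,x,y)$ holds iff $y$ is a node $(w_1,\dots,w_r)$ of length greater than $x$ and $w_\ell(x)\ne\varepsilon$.

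In the last case, $x\le y$ holds automatically. So $(Y_1,\dots,Y_r)$ is good iff $Y_r$ is an infinite set of pairwise comparable nodes, in each of which $w_\ell$ is an initial segment of $Y_\ell$ for all $\ell<r$.

The nodes in such a set have unbounded length. The union of their last components is therefore a function $f$ satisfying the condition on $Q$ for all $d$. Conversely, any such $f$ yields the good choice
$$Y_r=\{(Y_1|d,\dots,Y_{r-1}|d,f|d)\mid d\in\mathbb N\}.$$
The last quantifier $\exists f$ can thus be replaced as claimed. ∎

### 3.5 Hardness

Fix $r\ge2$, a $\Pi^1_r$ set $A$, and relations $C_{\ell,\varepsilon}$ as in Lemma 3.9. Put
$$g_{\ell,\varepsilon}(n,m)=\begin{cases}\pi_2(m)+1&\text{if }C_{\ell,\varepsilon}(n,\pi_1(m),\pi_2(m)),\\ \pi_2(m)&\text{otherwise.}\end{cases}$$
Apply Lemma 3.8 to the functions $(n,m)\mapsto\pi_1(m)$, $(n,m)\mapsto\pi_2(m)$ and all the $g_{\ell,\varepsilon}$. We obtain $k$, $q$, $\beta$ and $H_n$. Let $v_1$, $v_2$ and $v_{\ell,\varepsilon}$ denote the marks of the corresponding components of $H_n$.

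**Intended teams.** For $1\le\ell\le r$ and sets $Y_1,\dots,Y_\ell$, let $S_n(Y_1,\dots,Y_\ell)\subseteq T_n$ consist of the following rows:

- in each slot $c_j$, the rows with content $(m,H_n(m))$, for all $m$;
- in each slot $d_{\ell',\varepsilon}$ with $\ell'\le\ell$, the rows whose address $m$ satisfies $Y_{\ell'}(m)=\varepsilon$;
- in each slot $d_{\ell',\varepsilon}$ with $\ell'>\ell$, the rows at all addresses.

Choosing $Y_\ell$ thus amounts to deleting one of the two rows of level $\ell$ at every address. The formula $\mathrm{Dec}_\ell$ below says that enough has been deleted, and $\mathrm{Gap}_\ell$ says that too much has. Both have rank $0$.
$$\mathrm{Dec}_\ell=\mathsf G\big(\mathrm{no}(d_{\ell,0})\sqcup\mathrm{no}(d_{\ell,1})\big),$$
$$\mathrm{Gap}_\ell=\bigsqcup_{j}\mathsf F\,\mathrm{no}(c_j)\ \sqcup\ \bigsqcup_{\ell'\le\ell}\mathsf F\big(\mathrm{no}(d_{\ell',0})\wedge\mathrm{no}(d_{\ell',1})\big)\ \sqcup\bigsqcup_{\ell'>\ell,\ \varepsilon}\mathsf F\,\mathrm{no}(d_{\ell',\varepsilon}).$$
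The last disjunction is omitted when $\ell=r$.

**Lemma 3.10.**

1. *A team $S\subseteq T_n$ supports $\mathrm{Tab}_\beta\wedge\mathrm{Dec}_1$ and refutes $\mathrm{Gap}_1$ iff $S=S_n(Y_1)$ for some $Y_1$.*
2. *Let $2\le\ell\le r$. A team $S\subseteq S_n(Y_1,\dots,Y_{\ell-1})$ supports $\mathrm{Dec}_\ell$ and refutes $\mathrm{Gap}_\ell$ iff $S=S_n(Y_1,\dots,Y_\ell)$ for some $Y_\ell$.*

*Proof.* The right-to-left directions follow from the definitions, with Lemmas 3.6 and 3.8 for $\mathrm{Tab}_\beta$.

For part 1, $S$ consists of rows. Since it refutes $\mathrm{Gap}_1$, each slot $c_j$ has a row at every address. By Lemmas 3.6 and 3.8, the contents in each $c_j$ form the graph of $H_n$. For the same reason, the slots $d_{\ell',\varepsilon}$ with $\ell'>1$ have rows at all addresses. At each address, at least one of $d_{1,0},d_{1,1}$ has a row because $\mathrm{Gap}_1$ is refuted, and at most one does because $\mathrm{Dec}_1$ is supported. This determines a set $Y_1$ with $S=S_n(Y_1)$.

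For part 2, fix an address. At this address, $S_n(Y_1,\dots,Y_{\ell-1})$ has exactly one row in each $c_j$, exactly one row of each level $\ell'<\ell$, and exactly one row in each $d_{\ell',\varepsilon}$ with $\ell'>\ell$. To refute $\mathrm{Gap}_\ell$, the team $S$ must keep all these rows. As in part 1, it keeps exactly one row of level $\ell$ at each address, and these rows determine $Y_\ell$. ∎

**The matrix.** The following formula has rank $1$:
$$\mathrm{Bad}=\mathsf{FG}\,\mathrm{no}(d_{r,1})\ \sqcup\ \bigsqcup_{\ell,\varepsilon}\mathsf F\Big(\mathrm{no}(d_{\ell,1-\varepsilon})\wedge\Big(\neg(c_1\wedge\neg v_1)\to\mathsf F\big(\mathrm{no}(d_{r,0})\wedge\neg(c_1\wedge v_2\wedge v_{\ell,\varepsilon})\big)\Big)\Big).$$

**Lemma 3.11.** *$S_n(Y_1,\dots,Y_r)\models\mathrm{Bad}$ iff $(Y_1,\dots,Y_r)$ is not good for $n$.*

*Proof.* Write $S$ for this team. It supports $\mathrm{no}(d_{\ell,1-\varepsilon})$ at time $x$ iff $Y_\ell(x)=\varepsilon$. The same is true of any subteam that keeps all rows in the $d$-slots. In particular, the first disjunct says that $Y_r$ is finite.

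Consider the disjunct for $\ell,\varepsilon$, and a time $x$. By (1), the implication is supported at $x$ iff its consequent is supported at $x$ by the team $S_x$, obtained from $S$ by deleting the rows in $c_1$ whose address $m$ has $\pi_1(m)\ne x$.

At a time $y\ge x$, the team $S_x$ supports $\mathrm{no}(d_{r,0})$ iff $Y_r(y)=1$. It supports $\neg(c_1\wedge v_2\wedge v_{\ell,\varepsilon})$ iff there is no $m$ with $\pi_1(m)=x$ and $\pi_2(m)=g_{\ell,\varepsilon}(n,m)=y$. The only candidate is $m=\langle x,y\rangle$, so this happens iff $C_{\ell,\varepsilon}(n,x,y)$.

The disjunct therefore says that there are $x\le y$ with $Y_\ell(x)=\varepsilon$, $Y_r(y)=1$ and $C_{\ell,\varepsilon}(n,x,y)$. ∎

**The quantifiers.** Define
$$\begin{aligned}
\varphi_r&=\mathrm{Dec}_r\to(\mathrm{Gap}_r\sqcup\mathrm{Bad}),\\
\varphi_\ell&=(\mathrm{Dec}_\ell\wedge\varphi_{\ell+1})\to\mathrm{Gap}_\ell\qquad(1<\ell<r),\\
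\varphi_1&=(\mathrm{Tab}_\beta\wedge\mathrm{Dec}_1\wedge\varphi_2)\to\mathrm{Gap}_1.
\end{aligned}$$

**Proposition 3.12.** *The formula $\varphi_1$ has rank $r$, and its only temporal operators are $\mathsf X$, $\mathsf F$ and $\mathsf G$. For every $n$, $T_n\models\varphi_1$ iff $n\in A$.*

*Proof.* The formula $\varphi_r$ has rank $1$, and so $\varphi_\ell$ has rank $r-\ell+1$ for $\ell\ge2$. Since $\mathrm{rk}(\mathrm{Tab}_\beta)=1\le r-1$, the antecedent of $\varphi_1$ has rank $r-1$, and $\varphi_1$ has rank $r$.

A team supports an implication iff no subteam supports the antecedent and refutes the consequent. Lemmas 3.10 and 3.11 therefore give the following equivalences, where $1<\ell<r$:
$$\begin{aligned}
S_n(Y_1,\dots,Y_{r-1})\models\varphi_r\quad&\text{iff}\quad\neg\exists Y_r\ \big[(Y_1,\dots,Y_r)\text{ is good for }n\big],\\
S_n(Y_1,\dots,Y_{\ell-1})\models\varphi_\ell\quad&\text{iff}\quad\neg\exists Y_\ell\ \big[S_n(Y_1,\dots,Y_\ell)\models\varphi_{\ell+1}\big],\\
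T_n\models\varphi_1\quad&\text{iff}\quad\neg\exists Y_1\ \big[S_n(Y_1)\models\varphi_2\big].
\end{aligned}$$
Composing them yields the condition of Lemma 3.9. ∎

We can now collect the results.

**Theorem 3.13.** *The following hold for both model checking and validity in InqLTL.*

1. *The problem is many-one equivalent to truth in second-order arithmetic.*
2. *For each $r\ge2$, its restriction to formulas of rank at most $r$ is $\Pi^1_r$-complete.*
3. *Its restriction to formulas without $\mathsf U$ is $\Pi^0_1$-complete.*
4. *Its restriction to guarded formulas, and hence to formulas of rank at most $1$, is decidable.*

*In items 2 and 3, model checking is hard already for one fixed formula.*

*Proof.* The upper bounds are Propositions 3.3 and 3.4. They cover validity, which is a special case of model checking.

For item 2, apply Proposition 3.12 to a $\Pi^1_r$-complete set $A$. The map $n\mapsto K_n$ reduces $A$ to model checking for the fixed formula $\varphi_1$. By (2), the map $n\mapsto(\neg\neg\iota_n\to\varphi_1)$ reduces $A$ to validity, and these formulas have rank $r$. Item 3 follows in the same way from Proposition 3.7.

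For item 1, put a given sentence of second-order arithmetic into $\Pi^1_r$ form for some $r\ge2$. Regard it as a definition of a set $A$, equal to $\mathbb N$ or to $\emptyset$. The construction of $\varphi_1$ is effective in $r$ and this definition. The sentence is true iff $L(K_0)\models\varphi_1$, iff $\neg\neg\iota_0\to\varphi_1$ is valid. ∎

In particular, the validities of InqLTL have no recursive axiomatization. Since the hard formulas are fixed, we also obtain a result on expressive power.

**Corollary 3.14.** *For every $r\ge2$, some formula of rank $r$ is not equivalent to any formula of smaller rank, even over finite Kripke structures. Nor is it equivalent to a left-positive formula, or to a sentence of HyperLTL or HyperQPTL.*

*Proof.* Take a formula of rank $r$ whose model checking problem is $\Pi^1_r$-complete. For a formula of smaller rank, the problem is in $\Pi^1_{r-1}$ by Proposition 3.4. For left-positive formulas it is decidable, as it is for the two hyperlogics [8, 16]. ∎

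### 3.6 Restricting to one proposition

The number of propositions in our formulas grows with $r$. A standard block coding removes this dependence.

**Proposition 3.15.** *The lower bounds in Theorem 3.13 hold for validity over a single proposition $p$. Hence they hold for model checking against one fixed structure with two states.*

*Proof.* Let $AP=\{p_1,\dots,p_N\}$ and $B=2N+3$. Code each letter of a trace by the block
$$1\,1\,0\,b_1\,0\,b_2\,0\cdots b_N\,0$$
of $B$ truth values for $p$, where $b_j$ is the value of $p_j$. On a coded trace, $\mathrm{st}=p\wedge\mathsf Xp$ holds exactly at the multiples of $B$. The coded traces are exactly those satisfying
$$\mathrm{Code}=\mathrm{bl}\wedge\mathsf G(\mathrm{bl}\to\mathsf X^B\mathrm{bl}),\qquad\text{where}\quad\mathrm{bl}=\mathrm{st}\wedge\bigwedge_{j=0}^N\mathsf X^{2j+2}\neg p.$$

Define a translation $\flat$ that commutes with $\bot$, $\wedge$, $\sqcup$ and $\to$, and has
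$$p_j^\flat=\mathsf X^{2j+1}p,\qquad(\mathsf X\varphi)^\flat=\mathsf X^B\varphi^\flat,$$
$$(\varphi\,\mathsf U\,\psi)^\flat=(\neg\mathrm{st}\sqcup\varphi^\flat)\,\mathsf U\,(\mathrm{st}\wedge\psi^\flat),\qquad(\varphi\,\mathsf R\,\psi)^\flat=(\mathrm{st}\wedge\varphi^\flat)\,\mathsf R\,(\neg\mathrm{st}\sqcup\psi^\flat).$$
It preserves rank and the absence of $\mathsf U$.

A non-empty team of coded traces supports $\mathrm{st}$ exactly at the multiples of $B$, and $\neg\mathrm{st}$ exactly at the other times. Coding also induces a bijection on subteams. By induction on $\varphi$, a team supports $\varphi$ at $i$ iff its code supports $\varphi^\flat$ at $Bi$. By (1), $\varphi$ is valid iff $\neg\neg\mathrm{Code}\to\varphi^\flat$ is valid.

Finally, validity over $\{p\}$ is model checking against the complete structure with two initial states, labelled $\{p\}$ and $\emptyset$. ∎

## 4 Future work

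Several questions remain. Our decision procedure for guarded formulas goes through MSO and gives no useful complexity bound. The problem is non-elementary, since this is already so for left-positive formulas [1]. It would be interesting to know how its cost depends on the nesting of implications and on the size of the estimates.

Our hardness proof for the analytical levels uses both $\mathsf F$ and $\mathsf G$. Formulas with only $\mathsf X$ and $\mathsf G$ have finite estimate, and so form a decidable fragment. We have not classified the fragment with only $\mathsf X$ and $\mathsf F$, where $\mathsf G$ is not available to express $\mathrm{One}$ and $\mathrm{Dec}_\ell$.

Finally, Theorem 3.13 rules out a complete effective calculus for InqLTL, but not for its guarded fragment. For formulas of finite estimate, Lemma 3.1 suggests adding cyclic rules for the temporal operators to the labelled calculi of [4, 13]. For all guarded formulas, one would also need labels that name the infinite teams $T_{\bar Z}$ of Proposition 3.3.
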